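\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\VV}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ad}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\mf}{\mathfrak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Extensions in rank one Eisenstein cohomology]
{Extensions in the Rank One Eisenstein Cohomology\\
of Moduli Spaces of Abelian Varieties}
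\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van der Geer's formula for the rank one Eisenstein cohomology of a local
system on $\cA_g$ holds in a Grothendieck group. For the cuspidal part of
its last term we determine the mixed Hodge structure itself, for every
genus, local system and level $N\geq 3$. We obtain non-split extensions
whose classes are given by non-critical values of standard $L$-functions of
Siegel modular forms. For cusp forms of generic type the other terms give
only pure Hodge structures.
\end{abstract}

\maketitle

\section{Introduction}
Fix $g\geq 2$ and put $h=g-1$. On the moduli stack $\cA_g$ of principally
polarized complex abelian varieties, the first cohomology of the universal
family gives rise to variations of Hodge structure $\VV_\lambda$ of weight
$|\lambda|=\sum\lambda_i$, one for each
$\lambda=(\lambda_1\geq\dots\geq\lambda_g\geq0)$. Put
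$$
n_k=\lambda_k+g+1-k,\qquad
\mu(k)=(\lambda_1+1,\dots,\lambda_{k-1}+1,\lambda_{k+1},\dots,\lambda_g).
$$
Van der Geer \cite{vdG} showed that the degenerations of torus rank one
contribute
\begin{equation}\label{vdG}
e_{\Eis,1}(\cA_g,\VV_\lambda)=
\sum_{k=1}^g(-1)^{k-1}e_c(\cA_{h},\VV_{\mu(k)})\,(1-\LL^{n_k})
\end{equation}
to the difference of the ordinary and the compactly supported Euler
characteristic. (We use the overall sign that fits the case $g=1$.) So a
class on $\cA_h$ occurs twice, once with a Tate twist. An identity in a
Grothendieck group cannot tell how the two copies are joined to each other,
and this is the question we consider.

To join the copies one needs more than one cusp, so we fix a level
$N\geq3$. Let $X$ and $X'$ be the quotients of the Siegel spaces $\mf H_g$
and $\mf H_h$ by the principal congruence subgroups of level $N$. Their
dimensions are $d=g(g+1)/2$ and $d'=d-g$. Let $j:X\to X^*$ be the Satake
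compactification and $Y\subset X^*$ the stratum of rank one. Its components
are copies of $X'$, indexed by the primitive vectors of $(\ZZ/N)^{2g}$ up to
sign. For a union $Z$ of components of $Y$ we set
$$
H^i_Z=H^i_c(X\cup Z,Rj_*\VV_\lambda),\qquad
H^i_\Eis(Z)=H^i_c(Z,Rj_*\VV_\lambda).
$$
There is an exact sequence of mixed Hodge structures
\begin{equation}\label{les}
\cdots\to H^{i-1}_\Eis(Z)\xrightarrow{\ \delta\ }H^i_c(X,\VV_\lambda)
\to H^i_Z\to H^i_\Eis(Z)\to\cdots,
\end{equation}
and \eqref{vdG} is the Euler characteristic of the
$\mathrm{Sp}(2g,\ZZ/N)$-invariants of $H^*_\Eis(Y)$.

We use complex coefficients, with the three filtrations $W,F,\bar F$. Let
$0\to A\to E\to A'\to0$ be an extension of pure Hodge structures, with $A$
of smaller weight than $A'$. It has sections $s_F$ and $s_{\bar F}$ that
respect $F$ and $\bar F$. Its \emph{class} is
$$
s_F-s_{\bar F}\in\mathrm{Hom}(A',A)/(F^0+\bar F^0).
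$$
The class determines $E$, also over $\RR$ if $E$ is real, and it vanishes if
and only if $E$ splits.

Consider the term $k=g$ of \eqref{vdG} and write $n=n_g$ and $\mu=\mu(g)$.
Fix a degree $a$ and put
$$
M=H^a_{\rm cusp}(X',\VV_\mu),\qquad B=H^a_{\rm cusp}(Y,\VV_\mu).
$$
Thus $B$ is a sum of copies of $M$. Let $B_Z$ be the part supported on $Z$.
The two copies of $B$ in \eqref{vdG} are
$$
B\subset H^{a+g-1}_\Eis(Y)\qquad\text{and}\qquad
B(-n)\subset H^{a+g}_\Eis(Y).
$$
Two operators act on $B$. A representation of $\mathrm{Sp}(2h,\RR)$ that
contributes to $M$ is a Vogan--Zuckerman module, attached to an extremal
weight with coordinates $\pm\mu_1,\dots,\pm\mu_h$. The involution $\Phi$
multiplies its contribution by the product of these $h$ signs. The second
operator is the finite part $T(s)$ of the standard intertwining operator. It
is meromorphic in $s$ and is recalled in Section~\ref{group}.

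To allow for a pole at $s=n$, call a holomorphic germ $x(s)\in B$ at $s=n$
\emph{regular} if $y(s)=T(s)x(s)$ is holomorphic too. Let $B^\reg$ be the
space of values $x(n)$ of regular germs, and let $B^\res$ be the space of
values $y(n)$ for regular germs with $x(n)=0$. Then $x(n)\mapsto y(n)$
defines a map $T:B^\reg\to B/B^\res$. If there is no pole, then $B^\reg=B$,
$B^\res=0$ and $T=T(n)$.

\begin{theorem}\label{main}
Let $\lambda$, $a$ and $Z$ be arbitrary.
\begin{enumerate}
\item A class in $B_Z(-n)$ lifts to $H_Z^{a+g}$ if and only if it lies in
$B^\reg$. The kernel of the map $B\to H_Z^{a+g}$ induced by $\delta$ is
$B^\res+B_Z$.
\item The group $H^{a+g}_Z$ contains a real mixed Hodge structure $E_Z$
which is an extension
$$
0\to B/(B^\res+B_Z)\to E_Z\to(B^\reg\cap B_Z)(-n)\to0.
$$
Its class is $c\,\Phi\,T$, where
$$
c=\frac{(2\pi i)^g}{n\,(n+n_1)\cdots(n+n_{g-1})}.
$$
It splits only if $T$ induces the zero map between the two ends.
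\end{enumerate}
\end{theorem}

Let $\pi$ be a cuspidal representation of $\mathrm{Sp}(2h,\Ad)$ that
contributes to $M$, and let $M_\pi\subset M$ be its eigenspace for the Hecke
operators prime to $N$. Let $\chi$ be an id\`ele class character of finite
order and of conductor dividing $N$, with $\chi_\infty=\mathrm{sgn}^{n+g}$.
Let $L(s)=L^N(s,\pi\times\chi)$ be the standard $L$-function, of degree
$2g-1$, without its factors at $N$ and $\infty$.

We say that $\pi$ is of \emph{generic type} if its transfer \cite{A2} to
$\mathrm{GL}(2g-1)$ is an isobaric sum $\Pi=\Pi_1\boxplus\dots\boxplus\Pi_r$
of distinct self-dual cuspidal representations. This is automatic if
$\mu_1>\dots>\mu_h>0$. For such $\pi$ the function $L(s)$ has a pole at
$s=n$ only if $n=1$ and $\chi$ is one of the $\Pi_i$.

\begin{corollary}\label{Lvalue}
Assume either that $n>g$, or that $\pi$ is of generic type and $L(s)$ has no
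pole at $s=n$. Let $Z$ consist of the components indexed by the unit
multiples of one vector. Then $H_Z^{a+g}$ has a subquotient
$$
0\to M_\pi\to E\to M_\pi(-n)\to0
$$
that does not split. Its class is
$$
\frac{c}{N^{2g-1}}\cdot\frac{L(n)}{L(n+1)}\cdot\Phi .
$$
\end{corollary}

For forms of generic type we can treat all the terms of \eqref{vdG}. In the
next theorem $n=n_k$ and $\mu=\mu(k)$, and $\pi$, $\chi$, $L(s)$ are as
above, with $a=d'$. Let $\mf m$ be the system of Hecke eigenvalues for
$\mathrm{Sp}(2g)$, away from $N$, with parameter
$\Pi\boxplus\chi|\cdot|^{n}\boxplus\chi^{-1}|\cdot|^{-n}$.

\begin{theorem}\label{hecke}
Let $1\leq k\leq g$. Assume that $\pi$ is of generic type and that $L(s)$
has no pole at $s=n$. Let $Z$ be stable under $(\ZZ/N)^\times$, and let $z$
and $z'$ be the numbers of orbits of components in $Z$ and in $Y-Z$. Then
the generalized eigenspace $(H^*_Z)_{\mf m}$ is made up of $z'$ copies of
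$M_\pi$ in degree $d-g+k$ and $z$ copies of $M_\pi(-n)$ in degree $d+g-k$.
For $k<g$ it is pure in each degree. For $k=g$ it is the $\mf m$-part of
$E_Z$.
\end{theorem}

In this case the extension is cut out by Hecke correspondences, so it has
coefficients in a number field. If $\lambda_1>\dots>\lambda_g>0$, the
hypotheses on $\pi$ and $L(s)$ always hold, and the two theorems cover the
cuspidal part of every term of \eqref{vdG}.

\begin{remark}
The value $L(n+1)$ is critical and $L(n)$ is not. If we fix $\pi$ and $\chi$
and vary $\lambda_g$, then $n$ runs through all positive integers for which
$n+1$ is critical. One expects $M_\pi$ to be built from the spin motive of
$\pi$, and $\Phi$ then corresponds to Clifford multiplication by the vector
of type $(0,0)$ in the standard motive. So Corollary~\ref{Lvalue} has the
shape predicted by the conjectures of Beilinson and Deligne. We do not
construct classes in $K$-theory.
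\end{remark}

\begin{remark}
We do not treat the non-cuspidal cohomology of $X'$, nor the terms $k<g$ for
$\pi$ not of generic type. Arthur's classification \cite{A2} is used only in
the statements about forms of generic type.
\end{remark}

The sheaves $Rj_*\VV_\lambda$ were described on all strata by Pink \cite{Pi}
and by Burgos and Wildeshaus \cite{BW}. Petersen \cite{Pe} determined the
cohomology of the local systems on $\cA_2$ up to semisimplification, and
Ta\"{\i}bi \cite{Ta} determined their $\ell$-adic Euler characteristics for
all $g$. These results do not give the extension classes.

The idea of imposing a support condition at some of the cusps, and of
reading off the extension from the second term of the constant term of an
Eisenstein series, is due to Harder, who calls these objects Anderson
motives. He worked it out for $g=1$ and studied the extensions of Tate
motives given by the Siegel parabolic for $g=2$, see \cite{H1,H2}. The
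duality argument for Theorem~\ref{main}(1) also goes back to him. For
Hilbert and Picard modular surfaces see \cite{Ca,BaC}. For $g=2$ our
$L$-function is a symmetric square, for which there are other constructions
of classes: that of Beilinson \cite{Be}, and that of Sangiovanni Vincentelli
and Skinner, cf.\ the account in \cite{HKM}. The main new step here is
Proposition~\ref{arch}, which reduces the calculation at the real place to
$\mathrm{SL}(2)$ for all $g$ and all $\pi$.

\section{The Group and the Boundary}\label{group}
Write the standard symplectic lattice as an orthogonal sum
$V'_\ZZ\oplus(\ZZ e\oplus\ZZ f)$. This gives
$G'\times G_1\subset G=\mathrm{Sp}(2g)$ with $G'=\mathrm{Sp}(2h)$ and
$G_1=\mathrm{SL}(2)$. In $G_1$ we have the torus $\mathrm{diag}(t,t^{-1})$
and the elements
$$
u_z=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
The stabilizer of the line through $e$ is $P=(G'\times\mathbb G_m)U$, where
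$U$ is a Heisenberg group. Its Lie algebra is $\mf u=\mf w\oplus\mf z$, with
$\mf w\cong V'$ and $\mf z$ the centre. The torus acts on these by $t$ and
$t^2$. We identify the stabilizer $K$ of $i1_g\in\mf H_g$ with
$\mathrm U(g)$ in such a way that $K'=K\cap G'$ and $K_1=K\cap G_1$ are the
diagonal blocks and $w=\mathrm{diag}(1,\dots,1,i)$. We write $V_\lambda$ for
the representation that defines $\VV_\lambda$.

By \cite{BW} the restriction of $Rj_*\VV_\lambda$ to $Y$, as a complex of
Hodge modules, is $\bigoplus_q\cH^q[-q]$, where $\cH^q$ is attached to
$H^q(\mf u,V_\lambda)$. On each component Kostant's theorem gives
\begin{equation}\label{kostant}
\cH^{k-1}\cong\VV_{\mu(k)},\qquad \cH^{2g-k}\cong\VV_{\mu(k)}(-n_k)
\qquad(1\leq k\leq g).
\end{equation}
Note that $|\mu(k)|=|\lambda|-\lambda_k+k-1$. Until Section~\ref{eigen} we
take $k=g$, and we put $m=\lambda_g=n-1$.

We have $X=G(\QQ)\backslash G(\Ad)/K\,K(N)$, with $K(N)$ the principal
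congruence subgroup of $G(\hat\ZZ)$. An element $\gamma\in G(\ZZ/N)$
determines the component of $Y$ with index $\pm\gamma^{-1}e$ and an
identification of it with $X'$. In these terms $B$ is the space of
$P(\ZZ)$-equivariant maps $G(\ZZ/N)\to M$. Here $G'(\ZZ)$ acts on $M$ in the
natural way, $U(\ZZ)$ acts trivially, and $-1\in G_1$ acts by $(-1)^{n+g}$.
The action of the torus and of the Hecke operators of $G'$ gives a
decomposition $B=\bigoplus B_{\pi,\chi}$.

The elements $\psi$ of the representation of $G(\Ad)$ induced from
$\chi|\cdot|^s\otimes\pi$ transform under the torus by $\chi(t)|t|^{s+g}$.
We compare different $s$ by restricting $\psi$ to $K\,G(\hat\ZZ)$. The
standard intertwining operator is
$$
\psi\mapsto\int_{U(\Ad)}\psi(wu\,\cdot\,)\,du ,
$$
where $U(\ZZ_p)$ and $U(\ZZ)\backslash U(\RR)$ have volume $1$. It converges
for $\mathrm{Re}\,s>g$, and it is the product $\cM(s)\otimes T(s)$ of a real
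and a finite part, both meromorphic, see \cite[II.1, IV.1]{MW}. The finite
part acts on $B$ and maps $B_{\pi,\chi}$ to $B_{\pi,\chi^{-1}}$. It is real
for real $s$. It does not affect the real component of $\pi$, so it respects
$\Phi$ and the Hodge types of harmonic forms.

Let $B'$ be the analogue of $B$ in degree $2d'-a$. Poincar\'e duality on $Y$
gives a perfect pairing $\langle\ ,\ \rangle$ between $B$ and $B'$. The
transpose of $T(s)$ is the operator on $B'$ defined with $w^{-1}=-w$, which
is $\pm T(s)$. Bring $T(s)$ into the form $\mathrm{diag}((s-n)^{a_i})$ by
holomorphic changes of basis in the source and in the target. Then $B^\reg$
is spanned by the basis vectors of the source with $a_i\geq0$, and $B^\res$
by those of the target with $a_i<0$. Hence
\begin{equation}\label{perp}
(B'^{\,\reg})^\perp=B^\res,\qquad (B'^{\,\res})^\perp=B^\reg .
\end{equation}

\section{Differential Forms near the Boundary}
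Let $S^m=\mathrm{Sym}^m(\CC e\oplus\CC f)$. For a form with values in a
representation, the pullback $\gamma^*$ includes the action of $\gamma^{-1}$
on the values. The \emph{type} of such a form is the sum of its type as a
form and the Hodge type of its values. We call an $S^m$-valued form $\beta$
on $\mf H_1$ \emph{invariant} if $u_z^*\beta=\beta$ for all real $z$.
Examples are the constant $e^m$ and
$$
\beta^+=(\tau e+f)^md\tau,\qquad\beta^-=(\bar\tau e+f)^md\bar\tau,\qquad
\eta=\int_{\bar\tau}^{\tau}(\zeta e+f)^m\,d\zeta .
$$
The forms $\beta^+$ and $\beta^-$ are closed, of types $(n,0)$ and $(0,n)$,
and
\begin{equation}\label{deta}
d\eta=\beta^+-\beta^- .
\end{equation}

\begin{lemma}\label{product}
To an invariant form $\beta$ and a $\VV_\mu$-valued form $\alpha$ on $X'$
one can attach bilinearly a $U(\RR)$-invariant $V_\lambda$-valued form
$\beta*\alpha$ on $\mf H_g$, of degree $\deg\beta+\deg\alpha+h$. Its type is
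the sum of the types of $\beta$ and $\alpha$, and
$$
d(\beta*\alpha)=d\beta*\alpha+(-1)^{\deg\beta}\beta*d\alpha .
$$
The maps $\alpha\mapsto e^m*\alpha$ and $\alpha\mapsto\beta^\pm*\alpha$
induce isomorphisms of local systems $\VV_\mu\to\cH^{h}$ and
$\VV_\mu\to\cH^g$ that are defined over $\QQ$.
\end{lemma}

\begin{proof}
The group $P(\RR)^0$ acts transitively on $\mf H_g$ with stabilizer $K'$. So
the $U(\RR)$-invariant forms are the cochains of $(\mathrm{Lie}\,P,K')$ with
values in $C^\infty(G'(\RR)\times\RR_{>0})\otimes V_\lambda$. Write
$\mathrm{Lie}\,P=\mf b\oplus\mf g'\oplus\mf w$, where $\mf b\supset\mf z$ is
the Borel subalgebra of $\mf g_1$. The differential is $d_0+d_1+d_2$, where
$d_i$ raises the degree in $\wedge\mf w^\vee$ by $i$. Here $d_0$ is the
differential for $\mf b\oplus\mf g'$ with coefficients in
$C^\infty\otimes\wedge\mf w^\vee\otimes V_\lambda$. The term $d_1$ comes
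from the action of $\mf w$ on $V_\lambda$, and $d_2$ from the bracket
$\wedge^2\mf w\to\mf z$. Both are given by $G'$-equivariant operators on
$\wedge\mf w^\vee\otimes V_\lambda$.

Consider the sum of the coordinates of a weight of $G'$. On $V_\lambda$ it
is at most $\lambda_1+\dots+\lambda_h$. On $\wedge^i\mf w^\vee$ it is at
most $h$, and less than $h$ if $i\neq h$. So $V_\mu$ does not occur in
$\wedge^i\mf w^\vee\otimes V_\lambda$ for $i\neq h$. For $i=h$ its isotypic
component is
$$
V_\mu\otimes S^m\subset
\wedge^h\mf w^\vee\otimes V_{(\lambda_1,\dots,\lambda_h)}\otimes S^m
\subset\wedge^h\mf w^\vee\otimes V_\lambda .
$$
We fix such an embedding over $\QQ$. By the preceding remark $d_1$ and $d_2$
vanish on its image. The torus acts on $\wedge^h\mf w^\vee$ by $t^{-h}$ and
$\mf z$ acts trivially. Hence $\beta*\alpha:=t^h\,\beta\otimes\alpha$
satisfies the Leibniz rule.

Types can be read off at $i1_g$. There $\mf g'/\mf k'$, $\mf w$ and $\mf b$
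are the tangent spaces to the three blocks of a symmetric matrix, and the
complex structure on $\mf w\cong V'_\RR$ is that of the abelian variety with
period $i1_h$. So the embedding above is one of Hodge structures, and types
add.

Finally, the $V_\mu$-isotypic part of the cochain complex of $\mf u$ is
$V_\mu$ tensored with the complex of $\mf z$ with values in $S^m$, shifted
by $h$. The cohomology of the latter is spanned by $e^m$ and $f^mdz$, and
both $\beta^+$ and $\beta^-$ restrict to the class of $f^mdz$.
\end{proof}

These isomorphisms are the normalization that is used in
Theorem~\ref{main}.

\section{The de Rham Complex}
Choose a smooth projective toroidal compactification $q:\bar X\to X^*$ whose
boundary $D$ has simple normal crossings. Let $D_Z$ be the closure of
$q^{-1}(Z)$, and let $D_0$ be the union of the other components of $D$.
After a subdivision we may assume that the components of $D_Z$ are disjoint.
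Then $q^{-1}(X\cup Z)=\bar X-D_0$. Let $\mathcal V$ be the canonical
extension of $\VV_\lambda\otimes O_X$. The group $H^*_Z$ with its Hodge
filtration is the hypercohomology of the filtered complex
\begin{equation}\label{logdR}
\Omega^\bullet_{\bar X}(\log D)\otimes\mathcal V(-D_0),
\end{equation}
cf.\ \cite[3.11]{Sa} and \cite[Ch.~VI]{FC}.

We resolve it by forms with mixed growth conditions, following Harris and
Zucker \cite{HZ}. In a chart where $D$ is given by $z_1\cdots z_r=0$, put
$\ell_i=-\log|z_i|$. Let $\ell_Z$ and $\ell_0$ be the products of the
$\ell_i$ over the branches of $D_Z$ and of $D_0$. Consider the smooth
functions for which every iterated derivative with respect to
$z_i\partial_i,\bar z_i\bar\partial_i$ ($i\leq r$) and
$\partial_i,\bar\partial_i$ ($i>r$) is $O(\ell_Z^{A}\ell_0^{-A'})$ for some
$A$ and all $A'$. Let $\cE_Z$ be the complex of forms that have such
coefficients in a frame of $\mathcal V$, of the logarithmic forms and of
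their conjugates. It consists of fine sheaves on $\bar X$.

\begin{lemma}\label{dolbeault}
The complex $\Gamma(\cE_Z)$ computes $H^*_Z$. A closed form in it whose
types $(p',q')$ all satisfy $p'\geq p$ and $q'\geq q$ has its class in
$F^p\cap\bar F^q$.
\end{lemma}

\begin{proof}
We show that the inclusion of \eqref{logdR} into $\cE_Z$ is a filtered
quasi-isomorphism. A holomorphic function satisfies the estimates exactly
when it is a section of $O(-D_0)$. So we need only the
$\bar\partial$-Poincar\'e lemma, which is proved as usual one variable at a
time. In a boundary variable, after a cutoff, a solution of
$\bar z\,\partial u/\partial\bar z=v$ is
$$
u(z)=\frac1\pi\int v(\zeta)\,\kappa(z,\zeta)\,
\frac{d\,\mathrm{area}(\zeta)}{|\zeta|^2},
$$
with $\kappa=z/(z-\zeta)$ on a branch of $D_0$ and $\kappa=\zeta/(z-\zeta)$
on a branch of $D_Z$. These are convolutions on $\CC^\times$, so they
commute with the derivatives. Both kernels are locally integrable and
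bounded away from $\zeta=z$. The first decays exponentially in
$\log|\zeta/z|$ for $|\zeta|\gg|z|$, so it preserves rapid decrease. The
second decays exponentially for $|\zeta|\ll|z|$, so it preserves polynomial
growth in $\ell$.

This gives the assertion about $F^p$. If $N_i$ are the logarithms of
monodromy, the standard frame of $\mathcal V$ and its conjugate differ by
$\exp(\pm\sum\ell_iN_i/\pi i)$, which is a polynomial in the $\ell_i$. So
$\cE_Z$ is stable under conjugation. It is acyclic along $D_0$, and outside
$D_0$ it maps quasi-isomorphically to the direct image of the smooth de Rham
complex of $X$. Hence conjugation of forms induces the conjugation of
$H^*_Z$, and the assertion about $\bar F^q$ follows.
\end{proof}

The sequence \eqref{les} is the one attached to
$\Gamma(\cE_\emptyset)\subset\Gamma(\cE_Z)$. The estimates may be checked on
the lift of a form to $G(\RR)$ and its derivatives under the enveloping
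algebra, because the changes of frame and their derivatives grow at most
polynomially in the $\ell_i$, see \cite[\S2]{Ha}. In particular
$\Gamma(\cE_\emptyset)$ is the complex of rapidly decreasing forms.

Let $\alpha$ be a rapidly decreasing $\VV_\mu$-valued form on $Z$. Let
$\beta$ be an invariant form that vanishes for small $\mathrm{Im}\,\tau$ and
grows at most polynomially, together with its derivatives. For a primitive
lattice vector $v$ that indexes a component of $Z$, we move the construction
$\beta*\alpha$ from $e$ to $v$ by an element of $G(\ZZ)$. Let
$\theta(\beta,\alpha)$ be the sum of these forms over all such pairs
$\pm v$. The sum is locally finite and defines a form on $X$. The Leibniz
rule and the addition of types hold for $\theta$.

Fix a smooth function $\varphi$ of $\mathrm{Im}\,\tau$ that is $0$ for small
and $1$ for large values.

\begin{lemma}\label{theta}
\begin{enumerate}
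\item The form $\theta(\beta,\alpha)$ lies in $\Gamma(\cE_Z)$.
\item Let $\Omega$ be a $\VV_\lambda$-valued automorphic differential form
on $X$. Suppose that its constant term along $P$ is a finite sum
$\sum\beta_l*\alpha_l$, with $\alpha_l$ cuspidal on $Y$, and that its
constant terms along the other proper standard parabolic subgroups vanish.
Then $\Omega-\sum\theta(\varphi\beta_l,\alpha_l)$ is rapidly decreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the Hodge norm on the lattice at a point of $\mf H_g$. In
the term of $\theta$ with index $v$ we have $t=\|v\|^{-1}$, and $\alpha$ is
evaluated at the lattice $v^\perp/v$ with its quotient norm. The term
vanishes unless $\|v\|\leq C$. Suppose that $u$ is a lattice vector, not
proportional to $v$, with $\|u\|<1/C$. The symplectic product of $u$ and $v$
is an integer of absolute value less than $1$, so $u$ gives a non-zero
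vector of $v^\perp/v$. Since $\alpha$ decreases rapidly, the term and each
of its derivatives is then
\begin{equation}\label{short}
O(\|v\|^{-A}\|u\|^{A'})\qquad\text{for some $A$ and all $A'$.}
\end{equation}

In a chart of $\bar X$ the imaginary part of the period matrix is comparable
to $1_g+\sum\ell_iN_i$. So the number of non-zero terms and the numbers
$\|v\|^{-1}$ are bounded by a polynomial in the $\ell_i$, and a fixed vector
$u$ in the image of $N_i$ has $\|u\|^2=O(1/\ell_i)$. For a branch of $D_0$,
either $N_i$ has rank at least two, or its image is spanned by a vector that
does not index a component of $Z$. In both cases one of two fixed vectors in
the image is not proportional to $v$. Now \eqref{short} gives (1).

On a Siegel set, $\Omega$ minus its constant term along $P$ decreases
rapidly by \cite[I.2.12]{MW}. The terms with $v\neq\pm e$ decrease rapidly
by \eqref{short} with $u=e$, and $1-\varphi$ has bounded support in the
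Siegel set. This gives (2).
\end{proof}

We identify $B$ with the space of harmonic cusp forms on $Y$; it injects
into the cohomology of $Y$ by \cite{Bo}. It is a Hodge structure of weight
$b=a+|\mu|$. For $x\in B$ the forms $\theta(\varphi e^m,x)$ and
$\theta(\varphi\beta^\pm,x)$ are closed modulo $\Gamma(\cE_\emptyset)$. By
\eqref{deta} the last two define the same class in $H^*_\Eis(Y)$.

\begin{lemma}\label{embed}
These classes define embeddings of Hodge structures
$B\to H^{a+h}_\Eis(Y)$ and $B(-n)\to H^{a+g}_\Eis(Y)$.
\end{lemma}

\begin{proof}
If $x$ has type $(p,q)$, the first class lies in $F^p\cap\bar F^q$. The
second lies in $F^{p+n}\cap\bar F^{q+n}$, as we see by using both of its
representatives.

It remains to check injectivity and weights. Write $x=x_c+dx_1$ with $x_c$
compactly supported and $x_1$ rapidly decreasing. By Lemma~\ref{theta}(1) we
may replace $x$ by $x_c$. So the two maps are induced by morphisms
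$\VV_\mu[-r]\to Rj_*\VV_\lambda|Y$, for $r=h$ and $r=g$, which are
isomorphisms on $\cH^r$. The maps are therefore injective, and they land in
the summands given by the $\cH^{i}$ with $i\leq r$. By \eqref{kostant} the
summand of $H^{a+h}_\Eis(Y)$ given by $\cH^{k-1}$ has weights at most
$a+h+|\lambda|-\lambda_k\leq b$. In the same way the summands of
$H^{a+g}_\Eis(Y)$ with $i\leq g$ have weights at most $b+2n$.
\end{proof}

\section{A Calculation at the Real Place}
Let $\pi_\infty$ be an irreducible unitary representation of $G'(\RR)$ with
$$
H^*(\mf g',K';\pi_\infty\otimes V_\mu)\neq0.
$$
Let $x_1,\dots,x_g$ be the diagonal characters of $K$. Let $\mf s$ be the
complexified tangent space of $\mf H_g$ at $i1_g$; its weights are the
$\pm(x_i+x_j)$. We write $\mf s'$ and $\mf s_1$ for its analogues for $G'$
and $G_1$.

We recall the description of $\pi_\infty$ in \cite[\S\S5, 6]{VZ}. There is a
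$\xi\in\RR^h$, defining a $\theta$-stable parabolic subalgebra
$\mf l+\mf v$ of $\mf g'_\CC$, and an extremal weight $\mu'$ of $V_\mu$ that
is non-negative on the roots of $\mf v$ and orthogonal to those of $\mf l$.
The $K'$-type with highest weight
$$
\Lambda'=\mu'+2\rho(\mf v\cap\mf s')
$$
occurs once in $\pi_\infty$. The highest weight of any other $K'$-type is
obtained from $\Lambda'$ by adding roots of $\mf v\cap\mf s'$. All cochains
of $(\mf g',K')$ with values in $\pi_\infty\otimes V_\mu$ are harmonic.

Since $\mu_h\geq1$, no coordinate of $\mu'$ vanishes. Hence no $\xi_i$
vanishes, and $\xi_i$ and $\mu'_i$ have the same sign $\epsilon_i$. Put
$\epsilon=(\epsilon_1,\dots,\epsilon_h)$. By definition $\Phi$ acts on the
contribution of $\pi_\infty$ by $\prod\epsilon_i$. The Levi subgroup is a
product of unitary groups, and the Langlands parameter of $\pi_\infty$ is
$$
\mathrm{sgn}^h\oplus\bigoplus_{i=1}^h
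\mathrm{Ind}_{\CC^\times}^{W_\RR}\bigl(z^{n_i}\bar z^{-n_{i'}}\bigr)
$$
for some involution $i\mapsto i'$. Let $j_0\in\{0,1\}$ have the parity of
$n+1$. Then
\begin{equation}\label{gamma}
L(s,\pi_\infty\times\mathrm{sgn}^{n+g})=
\Gamma_\RR(s+j_0)\prod_{i=1}^h\Gamma_\CC(s+n_i).
\end{equation}

Let $I(s)$ be the representation of $G(\RR)$ induced from
$\mathrm{sgn}^{n+g}|\cdot|^s\otimes\pi_\infty$. Let $I_1(s)$ be the
representation of $G_1(\RR)$ induced from $\mathrm{sgn}^{n+1}|\cdot|^s$, and
let $\cM_1(s)$ be its intertwining operator. Fix a non-zero cochain $\alpha$
with values in $\pi_\infty\otimes V_\mu$. The construction of
Lemma~\ref{product} gives an injective map of complexes
$$
C^*(\mf g_1,K_1;I_1(s)\otimes S^m)\to C^*(\mf g,K;I(s)\otimes V_\lambda),
\qquad\beta\mapsto\beta*\alpha,
$$
up to a shift of degree. As a map of vector spaces it does not depend on
$s$.

\begin{proposition}\label{arch}
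For all $\beta$ we have
$$
\cM(s)(\beta*\alpha)=
\Bigl(\prod_{l=1}^h\frac{2\pi i\,\epsilon_l}{s+n_l}\Bigr)\,
(\cM_1(s)\beta)*\alpha .
$$
\end{proposition}

In particular $\prod\epsilon_l$ depends only on $\pi_\infty$.

\begin{proof}
\emph{Step 1: the $K$-types.} Call the value of a weight on $(\xi,0)$ its
\emph{level}. The \emph{top} of a representation of $K$ or $K'$ is its
subspace of highest level. The top of an irreducible representation is
irreducible under the centralizer of $\xi$. As no $\xi_i$ vanishes, the
centralizer in $K$ is the product of the centralizer in $K'$ and $K_1$.

Let $l_0$ be the level of $\Lambda'$. The top of the $K'$-type $\Lambda'$ is
a line, and the tops of all other $K'$-types of $\pi_\infty$ have level
greater than $l_0$. The highest level in $\wedge\mf s\otimes V_\lambda^\vee$
is that of
$$
2\rho(\mf v\cap\mf s')+\sum_{i\leq h}\epsilon_i(x_i+x_g)+(\mu'-\epsilon),
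$$
which is $l_0$. The top of this representation is
\begin{equation}\label{top}
\wedge(\mf l\cap\mf s')\otimes(\text{a line})\otimes
\wedge\mf s_1\otimes(S^m)^\vee ,
\end{equation}
and $K_1$ acts on the line with weight $\sum\epsilon_i$.

Let $\sigma$ be a $K$-type that occurs both in
$\wedge\mf s\otimes V_\lambda^\vee$ and in $I(s)$. Evaluation at $1$ embeds
$\mathrm{Hom}_K(\sigma,I(s))$ in $\mathrm{Hom}_{K'}(\sigma,\pi_\infty)$. By
the comparison of levels, a non-zero map in the latter space has image
$\Lambda'$ and is non-zero on the top of $\sigma$. So this top is a line,
and $\sigma$ occurs once in $I(s)$. We write $\sigma=\sigma_j$ if the top
has weight $(\Lambda',j+\sum\epsilon_i)$. The operator $\cM(s)$ acts on
$\sigma_j$ by a scalar $c_j(s)$.

Say that $\beta$ has weight $j$ if it takes values in the $K_1$-type $j$ of
$I_1(s)$. Then $\beta*\alpha$, evaluated at $1$, kills the vectors in
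\eqref{top} of any other weight in $\wedge\mf s_1\otimes(S^m)^\vee$. Hence
$\beta*\alpha$ takes values in $\sigma_j$. The weights that occur are the
$j\equiv m\pmod 2$ with $|j|\leq m+2$. If $\cM_1(s)$ acts in weight $j$ by
$c^1_j(s)$, we have to calculate $c_j(s)/c^1_j(s)$.

This ratio does not depend on $j$. Indeed, for $|j|\leq m$ there is a
non-zero cochain $\beta$ of degree $0$ and weight $j$, and for general $s$
the components of $d\beta$ of weights $j\pm2$ are non-zero. Both $\cM(s)$
and $\cM_1(s)$ commute with $d$, so $c_{j\pm2}/c_j=c^1_{j\pm2}/c^1_j$. We
may therefore take $j=j_0$.

\smallskip
\emph{Step 2: $\sigma_{j_0}$ is a minimal $K$-type of $I(s)$.} Choose
positive compact roots of non-negative level, with half sums $\rho_c$ for
$K$ and $\rho'_c$ for $K'$. Those that are not roots of $K'$ are the
$\epsilon_i(x_i-x_g)$. So
$2\rho_c=(2\rho'_c+\epsilon,-\sum\epsilon_i)$.

Any $K$-type of $I(s)$ contains a $K'$-type of $\pi_\infty$. Its highest
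weight is therefore $\Lambda=(\Lambda'+\nu,j+\sum\epsilon_i)$, where $\nu$
is a sum of roots of $\mf v$, positive roots of $K'$ and vectors
$\epsilon_ix_i$. Vogan's norm of this $K$-type is
$$
\|\Lambda+2\rho_c\|^2=\|y+\nu\|^2+j^2,\qquad
y=\mu'+\epsilon+2\rho(\mf v)+2\rho(\mf l\cap\mf k').
$$
The vector $y$ is positive on the positive compact roots of $\mf l$. It is
also non-negative on the roots of $\mf v$, among which are the
$2\epsilon_ix_i$. This is because $\rho(\mf l\cap\mf k')$ lies in the convex
hull of the half sums $\rho(\mf l)$ for the various positive systems of
$\mf l$, and each $\rho(\mf v)+\rho(\mf l)$ is positive on the roots of
$\mf v$. So the norm is at least $\|y\|^2+\|\nu\|^2+j^2$. If $\nu\neq0$, it
is at least $\|y\|^2+1$. If $\nu=0$, the action of $-1\in G$ shows that
$j\equiv j_0\pmod2$. Thus the minimum is attained at $\sigma_{j_0}$.

\smallskip
\emph{Step 3: the ratio up to a constant.} We use two general facts.
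\begin{itemize}
\item A minimal $K$-type of a standard module has multiplicity one and
occurs in the Langlands quotient \cite{Vo}.
\item After division by Langlands' factors $L(s)/L(s+1)$, the intertwining
operators of a real group are rational in the parameter on each $K$-type,
and they are multiplicative. For tempered data they are unitary on the
imaginary axis, and the factors have no zeros or poles in the positive
chamber \cite[Thm.~2.1, \S3]{A1}.
\end{itemize}
Write $\pi_\infty$ as a Langlands quotient. For large $s$ this exhibits
$I(s)$ as a non-zero quotient of a standard module. By the first fact and
Step~2, $\sigma_{j_0}$ is a minimal $K$-type of this module. Its restriction
to $K$ depends neither on the continuous parameter nor on the parabolic
subgroup with the given Levi factor.

The normalized operator $\cM(s)$ is induced by a product of normalized
operators between adjacent parabolic subgroups. Each of these acts on
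$\sigma_{j_0}$ by a rational function of one variable $z$, of absolute value
$1$ on the imaginary axis. For $\mathrm{Re}\,z>0$ this function has no pole,
since the integral converges. It has no zero there either: the operator is a
factor of the long intertwining operator of a standard module, whose image
is the Langlands quotient. By reflection the function has no zeros or poles
at all, so it is constant.

Thus $c_{j_0}(s)$ is a constant times $L(s)/L(s+1)$, with the factor
\eqref{gamma}. In the same way $c^1_{j_0}(s)$ is a constant times
$\Gamma_\RR(s+j_0)/\Gamma_\RR(s+j_0+1)$. We find
$$
c_{j_0}(s)/c^1_{j_0}(s)=C\prod_{l=1}^h\frac{2\pi}{s+n_l}.
$$

\smallskip
\emph{Step 4: the constant.} Let $\psi$ span the top of $\sigma_{j_0}$, so
that $\psi(1)\neq0$. We have
$\cM(s)\psi(1)=\int\psi(\bar uw)\,d\bar u$, where $\bar u$ runs through
$wU(\RR)w^{-1}$. Write $\bar u^{-1}e=e+v$ with $v\in\RR^{2g-1}$. Then
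$d\bar u=dv$. By the Iwasawa decomposition the integrand is
$(1+|v|^2)^{-(s+g)/2}$ times a continuous function of $v$ that does not
depend on $s$. This function is bounded because $\pi_\infty$ is unitary. So
for $s\to+\infty$ we have
$$
\cM(s)\psi(1)\sim(2\pi/s)^{g-1/2}\,\psi(w)
=(2\pi/s)^{g-1/2}\,i^{\,j_0+\sum\epsilon_l}\,\psi(1).
$$
Likewise $c^1_{j_0}(s)\sim(2\pi/s)^{1/2}\,i^{\,j_0}$. Hence
$C=i^{\sum\epsilon_l}=\prod(i\epsilon_l)$.
\end{proof}

The forms $\beta^\pm$ and $\eta$ transform under the torus by $t^{n+1}$, so
they are cochains with values in $I_1(n)\otimes S^m$. The next lemma is the
calculation that underlies Harder's result for $g=1$.

\begin{lemma}\label{sl2}
We have $\cM_1(n)\beta^\pm=0$ and $\cM_1(n)\eta=(2\pi i/n)\,e^m$.
\end{lemma}

\begin{proof}
The operator is $\int_\RR(wu_z)^*\,dz$, and $(wu_z)^*$ multiplies
$(\zeta e+f)^md\zeta$ by $(\zeta+z)^{-m-2}$. For non-real $\zeta$ the
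integral of this factor over $z$ vanishes, which gives the first assertion.
Next, $(wu_z)^*\eta=R(\tau,z)-R(\bar\tau,z)$, where
$$
R(\zeta,z)=-\sum_{l=0}^m\binom ml
\frac{e^{m-l}(f-ze)^l}{(l+1)(\zeta+z)^{l+1}}
$$
is a primitive of $(\zeta e+f)^m(\zeta+z)^{-m-2}$ with respect to $\zeta$.
As a function of $z$ it has its only pole at $-\zeta$, and it is
$-e^m/(nz)+O(z^{-2})$ at infinity. Its principal value integral over $\RR$
is therefore $\pi i\,e^m/n$ for $\zeta=\tau$ and $-\pi i\,e^m/n$ for
$\zeta=\bar\tau$.
\end{proof}

\section{The Extension Class}
\begin{proof}[Proof of Theorem~\ref{main}]
Let $x(s)$ be a regular germ and let $y(s)=T(s)x(s)$. Put $x=x(n)$ and
$y=y(n)$. For a cochain $\beta$ with values in $I_1(s)\otimes S^m$, let
$\Eis(\beta,s)$ be the Eisenstein series attached to $\beta*x(s)$. It is a
$\VV_\lambda$-valued form on $X$, meromorphic in $s$, and its formation
commutes with $d$. By \cite[II.1.7]{MW} and Proposition~\ref{arch} its
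constant term along $P$ is
$$
\beta*x(s)+\prod_{l=1}^h\frac{2\pi i}{s+n_l}\cdot
(\cM_1(s)\beta)*\Phi y(s),
$$
and its constant terms along the other proper standard parabolic subgroups
vanish. The Laurent coefficients of an Eisenstein series are orthogonal to
the cusp forms, so they vanish if their constant terms do. Hence
$\Eis(\beta,s)$ is holomorphic at $s=n$ for every $\beta$.

Put $\Omega^\pm=\Eis(\beta^\pm,n)$ and $\Xi=\Eis(\eta,n)$. The forms
$\Omega^\pm$ are closed, and
$$
d\,\Xi=\Omega^+-\Omega^- .
$$
By Lemma~\ref{sl2} the constant term of $\Omega^\pm$ is $\beta^\pm*x$, and
that of $\Xi$ is $\eta*x+e^m*c\,\Phi y$. In particular
$\Omega^\pm=\Omega^\pm(x)$ depends only on $x$. By Lemma~\ref{theta}(2) we
have, modulo rapidly decreasing forms,
$$
\Omega^\pm(x)\equiv\theta(\varphi\beta^\pm,x),\qquad
\Xi\equiv\theta(\varphi\eta,x)+\theta(\varphi e^m,c\,\Phi y).
$$

Suppose now that $x\in B_Z$. By Lemma~\ref{theta}(1) the forms
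$\Omega^\pm(x)$ lie in $\Gamma(\cE_Z)$, and both of them lift
$x\in B_Z(-n)$. The form $\theta(\varphi\eta,x)$ lies in $\Gamma(\cE_Z)$ as
well, so its differential is a coboundary there. The differential of
$\theta(\varphi e^m,c\,\Phi y)$ represents $\delta(c\,\Phi y)$. We obtain
\begin{equation}\label{key}
[\Omega^+(x)]-[\Omega^-(x)]=\delta(c\,\Phi y)\qquad\text{in }H^{a+g}_Z .
\end{equation}

We now prove (1). We have just seen that $B^\reg\cap B_Z$ lifts. Formula
\eqref{key} with $x=0$ and $Z=\emptyset$ shows that $\delta(B^\res)=0$,
since $\Phi$ preserves $B^\res$. Also $B_Z$ maps to zero in $H_Z^{a+g}$, by
\eqref{les}.

For the converse statements we use Poincar\'e duality. Under it $\delta$ is
adjoint to the restriction
$H^*(X,\VV_\lambda)\to H^*(Y,Rj_*\VV_\lambda)$. On $B'\times B(-n)$ and on
$B\times B'(-n)$ the pairing on the boundary is a non-zero multiple of
$\langle\ ,\ \rangle$, since $\cH^h$ and $\cH^g$ are dual to each other.

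If $x\in B_Z(-n)$ lifts, then it is orthogonal to $B'^{\,\res}$, because
$\delta$ kills this space. So $x\in B^\reg$ by \eqref{perp}. If $y\in B$
maps to zero in $H^{a+g}_Z$, then $\delta(y)$ comes from $H^*_\Eis(Z)$.
Hence it is orthogonal to $\Omega^+(x')$ for all
$x'\in B'^{\,\reg}\cap B'_{Y-Z}$. So
$$
y\in(B'^{\,\reg}\cap B'_{Y-Z})^\perp=B^\res+B_Z .
$$

For (2), let $E_Z$ be spanned by the image of $B$ and the classes
$[\Omega^\pm(x)]$ with $x\in B^\reg\cap B_Z$. It is stable under
conjugation. By (1) and \eqref{key} it fits into the stated exact sequence
of vector spaces.

Let $x$ have type $(p,q)$; we may take the germ $x(s)$, and hence $y$, of
the same type. Then $\Omega^+(x)$ has type $(p+n,q)$ and $\Omega^-(x)$ has
type $(p,q+n)$. By Lemma~\ref{dolbeault} their classes lie in $F^{p+n}$ and
in $\bar F^{q+n}$ respectively. They lie in $W_{b+2n}$ by Lemma~\ref{embed},
because $H^{a+g}_c(X,\VV_\lambda)$ has weights at most
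$a+g+|\lambda|=b+n$. By \eqref{key}, the abstract extension with class
$c\,\Phi T$ therefore maps injectively to $H^{a+g}_Z$, compatibly with $W$,
$F$ and $\bar F$, and its image is $E_Z$. Morphisms of mixed Hodge
structures are strict, so $E_Z$ is a substructure with this class.

Finally, as a map from $(B^\reg\cap B_Z)(-n)$ to a quotient of $B$, the
operator $c\,\Phi T$ has pure type $(-n,-n)$. Since $n\geq1$, it lies in
$F^0+\bar F^0$ only if it is zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Lvalue}]
We may assume that $Z$ is indexed by the multiples of $e$. By the formula of
Gindikin--Karpelevich and Langlands \cite{La}, on $B_{\pi,\chi}$ we have
$$
T(s)=\frac{L(s)}{L(s+1)}\bigotimes_{p|N}T_p(s).
$$
If $n>g$, the local integrals and the Euler product converge absolutely at
$s=n$, because $\pi$ is unitary. If $\pi$ is of generic type, then the local
components of all representations that contribute to $M_\pi$ are
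constituents of representations induced from tempered ones with exponents of
absolute value less than $1/2$, see \cite[\S1.5]{A2}. So the $T_p(s)$
converge for $\mathrm{Re}\,s>1/2$. Moreover $L(s)$ has no zeros for
$\mathrm{Re}\,s\geq1$ and no poles for $\mathrm{Re}\,s>1$, by
\cite{JS1,JS2}. In both cases $T(s)$ is holomorphic on $B_{\pi,\chi}$ at
$s=n$, and $L(n)/L(n+1)\neq0$. Thus $B_{\pi,\chi}\subset B^\reg$, and
$B^\res$ has no component in $B_{\pi,\chi^{-1}}$.

For $\alpha\in M_\pi$ let $x_\alpha\in B_{\pi,\chi}\cap B_Z$ be the element
with support in $P(\ZZ/N)$ and with $x_\alpha(1)=\alpha$. For $p|N$ and
$u\in U(\QQ_p)$, the Iwahori factorization shows that $wuw^{-1}$ lies in
$P(\QQ_p)K(N)_p$ if and only if $u\in K(N)_p$. These $u$ form a set of
volume $|N|_p^{2g-1}$. Hence
$$
(Tx_\alpha)(w^{-1})=N^{1-2g}\,\frac{L(n)}{L(n+1)}\,\alpha .
$$
Now pull back $E_Z$ along $\alpha\mapsto x_\alpha$. Then push it out along
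the projection to $B_{\pi,\chi^{-1}}$ followed by evaluation at $w^{-1}$.
This map kills $B^\res+B_Z$, since $w^{-1}$ belongs to the component with
index $\pm f$. The resulting extension has the stated class, which is
non-zero and of type $(-n,-n)$.
\end{proof}

\section{The Hecke Eigenspaces}\label{eigen}
In this section $k$ is arbitrary, $n=n_k$ and $\mu=\mu(k)$.

\begin{proof}[Proof of Theorem~\ref{hecke}]
By \cite{Pi,BW} the cohomology of the stratum of $X^*$ of rank $r$, with
coefficients in $Rj_*\VV_\lambda$, is induced from the cohomology of
$\mathrm{GL}(r)\times\mathrm{Sp}(2g-2r)$. By \cite{Fr} the systems of
eigenvalues in the latter are automorphic. So by \cite{A2} the parameter of
an eigensystem on this stratum is an isobaric sum
$\sigma\boxplus\sigma^\vee\boxplus\Pi'$ with $\sigma$ of rank $r$. The
cuspidal constituents of an isobaric sum are unique \cite{JS2}.

Suppose that this eigensystem is $\mf m$. No $\Pi_i$ can occur in $\sigma$,
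as it would then occur twice. So $r=1$,
$\sigma=(\chi|\cdot|^n)^{\pm1}$ and $\Pi'=\Pi$. The exponents $\mp n_k$
belong to $\cH^{k-1}$ and $\cH^{2g-k}$. The same argument on $X'$ shows that
$\Pi$ occurs neither in the boundary cohomology nor in the residual spectrum
of $G'$. Hence the $\Pi$-part of $H^*_c(X',\VV_\mu)$ is cuspidal.

The exponents of $\Pi_\infty$ lie in $\frac12\ZZ$, since its infinitesimal
character is integral. They have absolute value less than $\frac12$, so they
vanish. By \cite{A2} the real components in question are therefore tempered,
and they have cohomology only in degree $d'$. So the $\mf m$-part of the
cohomology of the whole boundary of $X^*$ equals $H^*_\Eis(Y)_{\mf m}$, and
it has two pieces:
$$
\begin{array}{lll}
B^-=M_\pi^{\,z+z'}&\text{in degree }i=d'+k-1,&
\text{of weight }i+|\lambda|-\lambda_k,\\[2pt]
B^+=M_\pi(-n)^{z+z'}&\text{in degree }i=d'+2g-k,&
\text{of weight }i+1+|\lambda|+\lambda_k .
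\end{array}
$$

Next, $\mf m$ does not occur in the discrete spectrum of $G$. Its only
non-zero exponents are the integers $\pm n$, so a discrete Arthur parameter
for $\mf m$ would have to contain the string
$\chi|\cdot|\boxplus\chi\boxplus\chi|\cdot|^{-1}$ with $\chi^2=1$. Then
$n=1$ and $L(s)$ would have a pole at $s=1$. By Zucker's conjecture
\cite{Lo,SS} and by \cite{BoC} it follows that
$IH^*(X^*,\VV_\lambda)_{\mf m}=0$.

The part of $H^i(X,\VV_\lambda)$ of lowest weight $i+|\lambda|$ is the image
of $IH^i(X^*,\VV_\lambda)$, by the purity of the intersection complex
\cite{Sa}. So $H^i(X,\VV_\lambda)_{\mf m}$ has weights greater than
$i+|\lambda|$. Dually, $H^i_c(X,\VV_\lambda)_{\mf m}$ has weights less than
$i+|\lambda|$. On the $\mf m$-parts the maps $H^*_c\to H^*$, $H^*\to B^-$
and $B^+\to H^*_c$ therefore vanish. So $\delta$ maps $B^-$ isomorphically
onto $H^*_c(X,\VV_\lambda)_{\mf m}$, and \eqref{les} gives the asserted
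constituents and degrees.

For $k<g$ the two degrees differ, so each cohomology group is pure. For
$k=g$ the group $(H^d_Z)_{\mf m}$ is spanned by the image of $B^-$ and by
the Hecke eigenclasses $[\Omega^+(x)]$ with $x\in B_{\pi,\chi}\cap B_Z$. So
it is the $\mf m$-part of $E_Z$.
\end{proof}

\section{An Example: Symmetric Squares}
Let $g=2$ and $\lambda=(l,m)$ with $l$ and $m$ odd. The last term of
\eqref{vdG} is $-e_c(\cA_1,\VV_{l+1})(1-\LL^{m+1})$. Let $\phi$ be a cuspidal
eigenform of weight $l+3$ on $\mathrm{SL}(2,\ZZ)$ and take $\chi=1$. Then
$\phi$ is of generic type and $L(s)=L^N(\mathrm{Sym}^2\phi,s+l+2)$. The
involution $\Phi$ has opposite signs on holomorphic and on antiholomorphic
forms. Corollary~\ref{Lvalue} gives, in $H^3_Z$, an extension of
$M_\phi(-m-1)$ by $M_\phi$ with class
$$
\frac{(2\pi i)^2}{N^3(m+1)(l+m+3)}\cdot
\frac{L^N(\mathrm{Sym}^2\phi,\,l+m+3)}{L^N(\mathrm{Sym}^2\phi,\,l+m+4)}
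\cdot\Phi .
$$
For $\phi=\Delta$ we have $l=9$ and $m=1,3,\dots,9$. The numerators are the
non-critical values of $L(\mathrm{Sym}^2\Delta,s)$ at $s=13,15,\dots,21$,
and the denominators are the critical values at $s=14,16,\dots,22$.

\section{Another Example: Saito--Kurokawa Lifts}
Let $g=3$, and let $\pi$ belong to the Saito--Kurokawa lift of even weight
$\kappa$ of an eigenform $\phi$ of weight $2\kappa-2$ on
$\mathrm{SL}(2,\ZZ)$. It is not of generic type. Take $\chi=1$ and
$\lambda=(\kappa-4,\kappa-4,n-1)$, with $n$ odd and $3<n\leq\kappa-3$. Then
Corollary~\ref{Lvalue} applies. Up to the Euler factors at $N$ we have
$L(s)=\zeta(s)L(\phi,s+\kappa-1)L(\phi,s+\kappa-2)$. So the class is a
non-zero algebraic multiple of
$$
(2\pi i)^3\,\frac{\zeta(n)}{\zeta(n+1)}\cdot
\frac{L(\phi,n+\kappa-2)}{L(\phi,n+\kappa)}\cdot\Phi .
$$
The two values of $L(\phi,s)$ are critical and their arguments have the same
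parity, so their ratio is an algebraic multiple of $(2\pi i)^{-2}$. The
class is therefore an algebraic multiple of
$$
\frac{\zeta(n)}{(2\pi i)^n}\,\Phi .
$$
The scalar here is the period of the non-trivial extension of $\QQ(-n)$ by
$\QQ$ in mixed Tate motives over $\ZZ$. This is what the factor $\zeta(s)$
of $L(s)$ leads one to expect, and it gives a check on the power of $2\pi i$
in Theorem~\ref{main}.

\end{document}
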